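\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ann}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\hf}{\widehat f}

\begin{document}

\title{BOOTSTRAP CONSISTENCY FOR RESPONDENT-DRIVEN SAMPLING}
\author{Claude}
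\date{Autonomous unpublished manuscript}

\begin{abstract}
Respondent-driven sampling surveys a hidden population by letting participants recruit each other. Its uncertainty is often assessed with the tree bootstrap, which needs no model for the outcome. This method has been reported to be consistent on regular referral trees, but in simulations it overstates the variance severalfold.

We settle the question of its consistency in the standard Markov model, with Galton--Watson referral trees, a fixed number of seeds and a growing number of waves. The tree bootstrap is inconsistent for every transition matrix, every non-constant outcome and every choice of seeds. Up to the critical threshold, it inflates the variance by an explicit constant times the number of waves. Above the threshold, it is far too concentrated with positive probability, and in general no method at all can estimate the law of the estimator for every seed.

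We then show that the law conditional on the first observed waves can be estimated. A bootstrap that draws subtrees matching these waves is consistent for it. The resulting confidence intervals are asymptotically exact for all seeds, below, at and above the threshold, without knowledge of the regime.
\end{abstract}

\maketitle

\section{Introduction}

For many populations at high risk of HIV, there is no list from which a sample could be drawn. In \emph{respondent-driven sampling} (RDS), introduced by \citet{Heck}, a few initial participants, the \emph{seeds}, receive coupons to recruit their acquaintances. These recruit further participants, and so the sample grows in \emph{waves}. Population means are commonly estimated by the weighted average of \citet{VH}. Its error is hard to quantify, because participants are dependent, the network that causes the dependence is not observed, and the seeds are chosen by convenience.

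The standard model for RDS is a Markov chain indexed by the referral tree; see \citet{GS} and \citet{Rohe}. If $m$ is the mean number of recruits and $\lambda$ is the relevant eigenvalue of the chain, \citet{Rohe} identifies a critical threshold at $m\lambda^2=1$, which corresponds to the trichotomy of \citet{KS} for multitype branching processes. Below the threshold, \citet{LR} prove asymptotic normality. Above it, \citet{YHRR} show that the limit of the Volz--Heckathorn estimator depends on the seed. They also show that the generalized least squares estimator of \citet{RR} avoids this under an additional condition on the chain.

In applications, confidence intervals come from a bootstrap. The proposal of \citet{Sal} treats the outcome itself as a Markov chain, which it need not be. The \emph{tree bootstrap} of \citet{BMR} makes no such assumption and resamples the recruits of every participant, wave by wave. \citet{GMR} report that it is consistent when everybody has exactly $m$ recruits. On the other hand, \citet{Yauck} find in simulations that it overestimates the variance severalfold, and more so in larger samples. They propose a neighbourhood bootstrap, which they study below the threshold with a diverging number of seeds. Recently, \citet{Fel} has identified unobserved network structure as a source of miscalibration and has proposed a bootstrap from a latent working model that performs well in simulations.

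Two questions remain. Is the tree bootstrap valid on the irregular trees that RDS produces? And is there any bootstrap that is valid for a few arbitrary seeds, when the network structure is hidden and it is not known on which side of the threshold the study lies?

We answer both questions in the Markov model. First, the tree bootstrap is never consistent, not even on regular trees. Up to the threshold, it inflates the variance by a factor proportional to the number of waves, that is, to the logarithm of the sample size. Above the threshold, it fails in a different way, and the law of the estimator can in general not be estimated for all seeds by any method. Second, we construct a bootstrap for the law of the estimation error \emph{conditional on the first observed waves}. It is consistent and gives asymptotically exact intervals for all seeds in all three regimes. To our knowledge, no earlier bootstrap for RDS has been shown to have this property.

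Several ingredients are borrowed. That resampling at two nested levels overstates the variance is classical \citep[Section 3.8]{DH}. The use of subtrees as replicates, with a rate estimated from two replicate sizes, is subsampling in the sense of \citet{PR} and \citet{BPR}. Resampling among matching observations is the principle of the local bootstrap \citep{PPol}. \citet{SJ} split an estimation error in claims reserving into a shift that is determined by the conditioning variables and a conditionally Gaussian remainder, and require a bootstrap to reproduce both. We use such a split in Lemma \ref{lem:BE}. The seeds are eliminated by the merging argument of \citet{BD}.

Section \ref{sec:model} describes the model. The tree bootstrap is recalled in Section \ref{sec:tree} and analyzed in Section \ref{sec:treetheory}. The new scheme is defined in Section \ref{sec:alt} and analyzed in Section \ref{sec:alttheory}. Section \ref{sec:concl} summarizes the results and their limits. The proofs are given in the appendix.

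\section{The Markov Model}\label{sec:model}

\subsection{Referral process and observed data}

The participants are the vertices of an ordered forest with $s\geq1$ roots, the seeds. We write $|v|$ for the wave of $v$, where the seeds form wave $0$, and $\xi_v$ for the number of recruits of $v$. Each participant has a state $X_v$ in a finite set $\cX$, which is the participant's position in the social network.

\begin{ann}[Referral trees]\label{ass:tree}
The $\xi_v$ are independent copies of a random variable $\xi$ with values in $\{0,\dots,c\}$, where $\PP(\xi=c)>0$ and $m=\EE\xi>1$.
\end{ann}

We put $p_0=\PP(\xi=0)$. The regular case $\xi\equiv m$ is called an \emph{$m$-tree}.

\begin{ann}[States]\label{ass:chain}
The states of the seeds have an arbitrary joint law and are independent of the forest. Given the forest and the states up to wave $k$, the states in wave $k+1$ are independent, and a recruit of $v$ has law $P(X_v,\cdot)$. The matrix $P$ is irreducible, aperiodic and reversible with stationary law $\pi$.
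\end{ann}

Let $y:\cX\to\mathbb{R}$ be the outcome and $w:\cX\to(0,\infty)$ a weight. We observe the forest up to wave $h$ with the \emph{marks} $(y(X_v),w(X_v))$. The states are not observed, and $\cX$, $P$ and the law of $\xi$ are unknown. In particular, the marks need not form a Markov chain. Let $\cO_k$ be the $\sigma$-field generated by the forest and the marks up to wave $k$, and let $\cF_k\supset\cO_k$ be generated by the forest and the states up to wave $k$.

\subsection{Estimation}

For $\psi:\cX\to\mathbb{R}$, define the sample total and the subtree totals
\[
T_h(\psi)=\sum_{|u|\leq h}\psi(X_u),\qquad S_v(\psi)=\sum_{u\succeq v,\ |u|\leq h}\psi(X_u),
\]
where $u\succeq v$ means that $u$ is $v$ or a descendant of $v$. The sample size is $n=T_h(1)$. The target and its estimator are
\[
\mu=\frac{\pi(wy)}{\pi(w)},\qquad \hmu=\frac{T_h(wy)}{A_h},\qquad\text{where }A_h=T_h(w).
\]
If $P$ is the simple random walk on a network and $w$ is the inverse degree, then $\mu$ is the population mean and $\hmu$ is the Volz--Heckathorn estimator. For $w\equiv1$, we get the sample mean. Multiplying $w$ by a constant changes no estimator or interval below, so we take $\pi(w)=1$.

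\begin{ann}[Outcome]\label{ass:y}
The function $y$ is not constant.
\end{ann}

Then $f=w(y-\mu)$ is non-zero and centered, that is, $\pi(f)=0$. We call
\begin{equation}\label{eq:root}
R_h=A_h(\hmu-\mu)=T_h(f)
\end{equation}
the \emph{root}, and we write $\hf=w(y-\hmu)$. Assumptions \ref{ass:tree}--\ref{ass:y} are in force throughout.

\subsection{Asymptotic framework}

We fix the model and let $h\to\infty$. Let $Z_k$ be the size of wave $k$. By standard theory \citep[Chapter I]{AN}, $Z_k/m^k$ converges almost surely and in $L^2$ to a limit $W$, and $\{W>0\}$ agrees almost surely with the event $\cS$ that recruitment never stops. Hence $n/m^h\to Wm/(m-1)$. We write $\PP_\cS=\PP(\cdot\,|\,\cS)$. Further, $\PP_\pi$ refers to $s$ independent seeds with law $\pi$, and $\PP_x$ to a single seed in state $x$.

Let $f_\vartheta$ be the orthogonal projection in $L^2(\pi)$ of $f$ onto the kernel of $P-\vartheta$. Put
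\[
\lambda=\max\{|\vartheta|:f_\vartheta\neq0\}<1,\qquad \rho=m\lambda^2,\qquad
b_j=\begin{cases}m^{j/2},&\rho<1,\\ \sqrt{j+1}\,m^{j/2},&\rho=1,\\ (m\lambda)^j,&\rho>1.\end{cases}
\]
The root will turn out to be of order $b_h$. We denote the Kolmogorov distance by $d_\infty$ and the standard normal distribution function by $\Phi$, and we fix a level $\alpha\in(0,1)$.

\section{The Tree Bootstrap Scheme}\label{sec:tree}

The algorithm of \citet{BMR} builds a new forest from the observed one, starting at the seeds.

\begin{itemize}
\item[Step 1.] Draw $s$ times with replacement from the seeds.
\item[Step 2.] For $k=0,\dots,h-1$ and independently for each drawn copy of a participant $v$ in wave $k$, draw $\xi_v$ times with replacement from the recruits of $v$.
\item[Step 3.] Let $M_v$ be the number of copies of $v$ and $T_h^*(\psi)=\sum_{|v|\leq h}M_v\psi(X_v)$. Compute $n^*=T_h^*(1)$, $A_h^*=T_h^*(w)$ and $\hmu^*=T_h^*(wy)/A_h^*$.
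\item[Step 4.] Report the interval $I_h^*$ between the $\alpha/2$- and $(1-\alpha/2)$-quantiles of $\hmu^*$.
\end{itemize}

For the analysis, we run Step 2 on the infinite forest, so that $M_v$ does not depend on $h$. We write $\PP^*$, $\EE^*$, $\Var^*$ and $\cL^*$ for probability, mean, variance and law given $\cF_\infty$. Let $\cS^*$ be the event that the bootstrap forest is infinite, and let $p^*=\PP^*(\cS^*)$. If $p_0=0$, then $p^*=1$.

Let $Q_v(\psi)$ be the sum of the squared deviations of the totals $S_u(\psi)$ from their average, where $u$ runs through the recruits of $v$. It is zero if $\xi_v\leq 1$. Let $Q_\circ(\psi)$ be the same sum over the seeds. As shown in Appendix \ref{app:boot},
\begin{equation}\label{eq:V}
V_h(\psi):=\Var^*T_h^*(\psi)=Q_\circ(\psi)+\sum_{|v|<h}Q_v(\psi).
\end{equation}
Since $\hmu^*-\hmu=T_h^*(\hf)/A_h^*$, the linearized bootstrap variance of $\hmu^*$ is $\widehat V_h=V_h(\hf)/A_h^2$.

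\begin{rem}[On the tree bootstrap variance]\label{rem:exact}\
\begin{itemize}
\item[(i)] In \eqref{eq:V}, each observation enters once for each of its ancestors. The subtree totals already contain the variability of the later waves, and Step 2 adds it again in every wave.
\item[(ii)] This can be seen exactly for independent data. Take one $m$-tree, $w\equiv1$, and let all states be independent with law $\pi$. Then $\EE Q_v(y)=(m^{h-|v|}-1)\Var_\pi(y)$, so that
\[
\frac{\EE\Var^*\hmu^*}{\Var\hmu}=\frac1n\Big(hm^h-\frac{m^h-1}{m-1}\Big).
\]
For $m=2$ and $h=9$, the ratio is $4097/1023\approx4$.
\end{itemize}
\end{rem}

\section{Asymptotic Theory for the Tree Bootstrap}\label{sec:treetheory}

We call the tree bootstrap \emph{consistent} if
\begin{equation}\label{eq:cons}
\delta_h:=d_\infty\Big(\cL^*\big(\sqrt n(\hmu^*-\hmu)\big),\ \cL\big(\sqrt n(\hmu-\mu)\,|\,\cS\big)\Big)\longrightarrow0\quad\text{in $\PP_\cS$-probability.}
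\end{equation}

\subsection{Asymptotics for the estimator}

We begin with the behavior that a bootstrap has to reproduce. Results of this type are known from \citet{KS}, \citet{LR} and \citet{YHRR}. We include a short proof for the present setting.

\begin{thm}[Asymptotics for $\hmu-\mu$]\label{thm:bench}\
\begin{itemize}
\item[(i)] Let $\rho\leq1$. There is a constant $\sigma^2>0$, not depending on the seeds, such that $\sqrt n(\hmu-\mu)/\omega_h$ is asymptotically standard normal under $\PP_\cS$, where $\omega_h^2=\sigma^2(m-1)b_h^2/m^{h+1}$.
\item[(ii)] Let $\rho>1$. Then $(\hmu-\mu)/\lambda^h$ is tight under $\PP_\cS$, and there is $\varepsilon_0>0$ such that $\PP_\cS(\sqrt n|\hmu-\mu|>\varepsilon_0\rho^{h/2})>\varepsilon_0$ for all large $h$.
\end{itemize}
\end{thm}

\subsection{Bootstrap asymptotics up to the threshold}

Define
\[
\kappa=\frac{m-1+p_0}{m}\quad\text{if }\rho<1,\qquad \kappa=\frac{m-1+p_0}{2m}\quad\text{if }\rho=1.
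\]
The next theorem shows that the tree bootstrap multiplies the variance by $\kappa h$.

\begin{thm}[Bootstrap asymptotics for $\hmu^*-\hmu$ if $\rho\leq1$]\label{thm:sub}
Let $\rho\leq1$. Then $p^*>0$ almost surely on $\cS$, and the following holds in $\PP_\cS$-probability.
\begin{itemize}
\item[(i)] $n\widehat V_h/(\kappa h\,\omega_h^2)\to1$.
\item[(ii)] $\displaystyle\sup_t\Big|\PP^*\Big(\frac{\sqrt{n^*}(\hmu^*-\hmu)}{\sqrt{\kappa h}\,\omega_h}\leq t\ \Big|\ \cS^*\Big)-\Phi(t)\Big|\to0$.
\end{itemize}
Consequently, $\delta_h\geq p^*/2-o_\PP(1)$ and $\PP_\cS(\mu\notin I_h^*,\ p^*>\alpha)\to0$. In particular, if $p_0=0$, the coverage of $I_h^*$ tends to one at every nominal level.
\end{thm}

\subsection{Bootstrap asymptotics above the threshold}

For $\rho>1$, the error is driven by the first waves. If these happen to be homogeneous, the tree bootstrap sees almost no variability.

\begin{thm}[Bootstrap asymptotics for $\hmu^*-\hmu$ if $\rho>1$]\label{thm:super}
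Let $\rho>1$. For every $\varepsilon>0$,
\[
\liminf_{h\to\infty}\ \PP_\cS\Big(\PP^*\big(\sqrt n|\hmu^*-\hmu|>\varepsilon\rho^{h/2}\big)\leq\varepsilon\Big)>0.
\]
\end{thm}

With $\varepsilon=\varepsilon_0/2$ and Theorem \ref{thm:bench}(ii), we get $\liminf_h\PP_\cS(\delta_h\geq\varepsilon_0/4)>0$. Together with Theorem \ref{thm:sub}, this answers the first question.

\begin{cor}[Inconsistency of the tree bootstrap]\label{cor:incons}
There is no model satisfying Assumptions \ref{ass:tree}--\ref{ass:y} in which \eqref{eq:cons} holds.
\end{cor}

Above the threshold, the target in \eqref{eq:cons} is in general out of reach for other methods as well.

\begin{thm}[Non-estimability of the law of $\hmu-\mu$]\label{thm:imposs}
Consider one $m$-tree with $\rho>1$. Suppose that the states $x,x'$ have the same marks, that $P(x,z)P(x',z)>0$ for some $z$, and that $(f_\lambda(x),f_{-\lambda}(x))\neq(f_\lambda(x'),f_{-\lambda}(x'))$. Then no sequence of $\cO_h$-measurable distribution functions estimates the law of $\sqrt n(\hmu-\mu)$ consistently in $d_\infty$ under both $\PP_x$ and $\PP_{x'}$.
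\end{thm}

\begin{rem}[On the negative results]\
\begin{itemize}
\item[(i)] Theorem \ref{thm:imposs} concerns two people who give the same answers but belong to different hidden communities. For an example, take $\cX=\{1,2,3,4\}$, $\chi=(1,1,-1,-1)$, $P(x,z)=(1+0.8\chi(x)\chi(z))/4$, $y=(1,0,0,0)$, $w\equiv1$ and $m=2$. Then $\rho=1.28$ and $f_\lambda=\chi/4$, and the theorem applies to $x=2$ and $x'=3$.
\item[(ii)] Corollary \ref{cor:incons} includes $m$-trees. Hence the consistency announced in the abstract of \citet{GMR} cannot hold in the sense of \eqref{eq:cons} for the algorithm of Section \ref{sec:tree} with a fixed number of seeds. We have not examined their full text and make no claim about other formulations.
\end{itemize}
\end{rem}

\section{An alternative Bootstrap Scheme}\label{sec:alt}

In view of Theorem \ref{thm:imposs}, we change the target to the law of $R_h$ given $\cO_K$, where $K$ grows slowly. Above the threshold, this law is not centered at zero, and a bootstrap has to find its location as well as its spread. We therefore look in a later wave $\ell$ for subtrees that begin exactly as the study did, and we leave them intact. The full sample estimates $\mu$ much better than any of them, so their errors are practically observed.

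The \emph{pattern} $\Pi_v$ of a participant $v$ is the ordered tree, with marks, that consists of $v$ and its descendants in the next $K$ waves. We label the seeds $1,\dots,s$, so that $\cO_K=\sigma(\Pi_1,\dots,\Pi_s)$. The \emph{matched subtree bootstrap} proceeds as follows.

\begin{itemize}
\item[Step 1.] Compute all totals $S_v(\hf)$, going backwards from wave $h$.
\item[Step 2.] Compute $B_k=Z_k^{-1}\sum_{|v|=k}S_v(\hf)^2$ for $k=\ell,2\ell$, and put $\widehat\tau=(B_\ell/B_{2\ell})^{1/2}$.
\item[Step 3.] For each seed $i$, find the set of matches $\cM_i=\{v:|v|=\ell,\ \Pi_v=\Pi_i\}$.
\item[Step 4.] Draw $U_i$ uniformly from $\cM_i$, independently for $i=1,\dots,s$, and put
\[
R_h^+=\widehat\tau\sum_{i=1}^sS_{U_i}(\hf).
\]
\item[Step 5.] With $q^+$ denoting the quantile function of $R_h^+$ given the data, report
\[
I_h^+=\big[\hmu-q^+(1-\alpha/2)/A_h,\ \hmu-q^+(\alpha/2)/A_h\big].
\]
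\end{itemize}

If a step is not defined, we set $R_h^+=0$. We write $\PP^+$, $\EE^+$ and $\cL^+$ for the randomness in Step 4. The algorithm uses neither the states nor $P$, $m$ or $\lambda$.

\section{Asymptotic Theory for the alternative Bootstrap}\label{sec:alttheory}

\begin{ann}[Tuning parameters]\label{ass:tuning}
The deterministic integers $\ell=\ell_h$ and $K=K_h$ are such that $\ell$ is even, $\ell^2\leq h$, $K\to\infty$ and $K=o(\log\ell)$.
\end{ann}

This condition does not involve the model. One admissible choice is $\ell=2\lfloor\sqrt h/2\rfloor$ and $K=\lfloor\log\log h\rfloor$. The following theorem answers the second question.

\begin{thm}[Bootstrap asymptotics for $R_h^+$ conditional on $\cO_K$]\label{thm:main}
Suppose that Assumption \ref{ass:tuning} holds, and let $\rho$ be arbitrary. Let $\QQ=\PP_\cS$ for any law of the seeds or, more generally, let $\QQ$ be any probability measure with $\QQ\ll\PP_\pi$ and $\QQ(\cS)=1$. Then the following holds in $\QQ$-probability.
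\begin{itemize}
\item[(i)] $d_\infty\big(\cL^+(R_h^+),\ \cL_\QQ(R_h\,|\,\cO_K)\big)\to0$.
\item[(ii)] $\QQ(\mu\in I_h^+\,|\,\cO_K)\to1-\alpha$. In particular, $\QQ(\mu\in I_h^+)\to1-\alpha$.
\item[(iii)] If $\rho\leq1$, the length of $I_h^+$ satisfies $\sqrt n\,|I_h^+|/\omega_h\to2\Phi^{-1}(1-\alpha/2)$, and moreover $nZ_\ell B_\ell/(A_h^2\omega_h^2)\to1$. If $\rho>1$, then $|I_h^+|/\lambda^h\to0$.
\end{itemize}
\end{thm}

\begin{rem}[On the results for the matched subtree bootstrap]\
\begin{itemize}
\item[(i)] Fixed seeds are covered. So is an arbitrary recruitment behavior in finitely many initial waves, provided that it only produces configurations that are possible under the model.
\item[(ii)] There is no conflict with Theorem \ref{thm:imposs}. The data need not reveal the states of the seeds. However, nearly all the information they carry about these states lies in the first $K$ waves, so the conditional law of the later data hardly depends on the seeds.
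\item[(iii)] For $\rho\leq1$, the interval is asymptotically as short as the normal interval with known variance. If one is willing to assume $\rho\leq1$, matching is unnecessary, because $\hmu\pm\Phi^{-1}(1-\alpha/2)(Z_\ell B_\ell)^{1/2}/A_h$ is then asymptotically exact as well. For $\rho>1$, the length of $I_h^+$ is of smaller order than the error of $\hmu$, so the interval corrects for the seed bias.
\end{itemize}
\end{rem}

\section{Conclusion}\label{sec:concl}

In the Markov model with a fixed number of seeds, the tree bootstrap is never consistent. Up to the critical threshold, it counts the same variability once per wave, which is in line with the overestimation seen in simulations. Above the threshold, the law of the estimator depends on hidden features of the seeds and can in general not be estimated. Its law given the first observed waves can always be estimated, and this suffices for asymptotically exact intervals.

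Our results are pointwise in the model. They assume sampling with replacement, complete waves, and numbers of recruits that do not depend on the states. Exact matching forces $K$ to grow very slowly. Thus Theorem \ref{thm:main} establishes that a bootstrap can be valid for all seeds in all regimes, but we make no claim about its accuracy at the sample sizes of current studies.

\appendix

\section{Auxiliary results}

The constants $C<\infty$ and $\gamma\in(0,1)$ depend only on the model and may change from line to line. We write $\|\cdot\|$ for the norm of $L^2(\pi)$, which is equivalent to the maximum norm because $\cX$ is finite. There is $\lambda_*\in(0,1)$ with $\|P\psi\|\leq\lambda_*\|\psi\|$ for all centered $\psi$. We often use the branching property: given $\cF_k$, the subtrees rooted in wave $k$ are independent, with laws $\PP_{X_v}$.

\subsection{Moments of the totals}

Let $g_j(x)=\EE_xT_j(f)$ and $\sigma_j^2(x)=\Var_xT_j(f)$. If $\rho\geq1$, then $m\lambda\geq\sqrt m>1$, and we define the non-zero centered functions
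\[
\varphi_j=\frac{m\lambda}{m\lambda-1}f_\lambda+(-1)^j\frac{m\lambda}{m\lambda+1}f_{-\lambda},\qquad j\in\mathbb{Z}.
\]

\begin{lem}[Moments of $T_j(f)$]\label{lem:mom}
We have $\EE_xT_j(f)^4\leq Cb_j^4$ for all $x$ and $j$. Moreover, there are functions $\bar g_j$ and $\bar\sigma_j^2>0$ on $\cX$ that depend on $j$ only through its parity, such that
\[
g_j/b_j=\bar g_j+O(j^{-1/2}),\qquad \sigma_j^2/b_j^2=\bar\sigma_j^2+O(j^{-1}).
\]
If $\rho\leq1$, then $\bar g_j=0$ and $\bar\sigma_j^2$ is a constant $\sigma^2$ that does not depend on $j$. If $\rho>1$, then $\bar g_j=\varphi_j$.
\end{lem}

\begin{proof}
We have $g_j=\sum_{i=0}^j(mP)^if=\sum_\vartheta\sum_{i=0}^j(m\vartheta)^if_\vartheta$. If $\rho<1$, then $\max(1,m\lambda)<\sqrt m$. Summing the geometric series therefore gives
\begin{equation}\label{eq:g}
\|g_j\|\leq C\gamma^jm^{j/2}\quad(\rho<1),\qquad g_j/(m\lambda)^j=\varphi_j+O(\gamma^j)\quad(\rho\geq1).
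\end{equation}
This proves the claims on $g_j$. Since $g_i=f+mPg_{i-1}$, the martingale $\EE_x(T_j(f)|\cF_k)$ has increments
\[
D_k=\sum_{|v|=k}\Big(\sum_{u\text{ recruit of }v}g_{j-k-1}(X_u)-mPg_{j-k-1}(X_v)\Big),\qquad k=0,\dots,j-1.
\]
Given $\cF_k$, the $Z_k$ summands are independent, centered and bounded by $C\|g_{j-k-1}\|$. Hence $\EE_xD_k^4\leq C\,\EE_xZ_k^2\,\|g_{j-k-1}\|^4$, and $\EE_xZ_k^2\leq Cm^{2k}$. By the inequalities of Burkholder and Minkowski and by \eqref{eq:g},
\[
\big(\EE_x(T_j(f)-g_j(x))^4\big)^{1/2}\leq C\sum_{k<j}m^k\|g_{j-k-1}\|^2\leq Cb_j^2 .
\]
This gives the bound on the fourth moment.

The conditional variance of the summand belonging to $v$ is $\Gamma[g_{j-k-1}](X_v)$, where
\[
\Gamma[\psi]=m\big(P(\psi^2)-(P\psi)^2\big)+\Var(\xi)(P\psi)^2\geq0 .
\]
Thus $\sigma_j^2=\sum_{k<j}m^kP^k\Gamma[g_{j-k-1}]$. For centered $\psi\neq0$, we have $\pi(\Gamma[\psi])\geq m(1-\lambda_*^2)\|\psi\|^2>0$. If $\rho\leq1$, we write
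\[
\frac{\sigma_j^2}{m^j}=\sum_{i<j}m^{-i-1}\pi(\Gamma[g_i])+O\Big(\sum_{i<j}\lambda_*^{j-i-1}m^{-i}\|g_i\|^2\Big).
\]
For $\rho<1$, this equals $\sigma^2+O(\gamma^j)$ with $\sigma^2=\sum_{i\geq0}m^{-i-1}\pi(\Gamma[g_i])>0$. For $\rho=1$, we have $m^{-i}\pi(\Gamma[g_i])=\pi(\Gamma[\varphi_i])+O(\gamma^i)$. By orthogonality of $f_\lambda$ and $f_{-\lambda}$, the number $\pi(\Gamma[\varphi_i])=(m(1-\lambda^2)+\Var(\xi)\lambda^2)\|\varphi_0\|^2$ does not depend on $i$. So $\sigma_j^2/m^j=j\sigma^2+O(1)$ with $\sigma^2=\pi(\Gamma[\varphi_0])/m>0$. Finally, for $\rho>1$, \eqref{eq:g} yields
\[
\frac{\sigma_j^2}{b_j^2}=(m\lambda)^{-2}\sum_{k\geq0}\rho^{-k}P^k\Gamma[\varphi_{j-k-1}]+O(\gamma^j).
\]
The series is positive in every state, because all entries of $P^k$ are positive for large $k$.
\end{proof}

In each regime, the definition of $b_j$ gives
\begin{equation}\label{eq:b}
b_j/b_{j-k}\leq C(\gamma m)^k,\qquad 0\leq k\leq j.
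\end{equation}
Lemma \ref{lem:mom} applies to any fixed centered $\psi\neq0$ in place of $f$, with its own value of $\lambda$. Hence
\begin{equation}\label{eq:psi}
\EE_xT_j(\psi)^2\leq C(\gamma m)^{2j}\quad\text{for fixed centered }\psi,\qquad \EE_xT_j(w)^2\leq Cm^{2j}.
\end{equation}
We use this with $\psi=w-1$, and with $\psi=1_{\{x\}}-\pi(x)$ for the difference $T_k(\psi)-T_{k-1}(\psi)$. If $\pi_k$ is the empirical law of the states in wave $k$, we obtain under $\PP_\cS$ that
\begin{equation}\label{eq:lln}
A_h/n=1+o_\PP(1),\qquad \hmu-\mu=O_\PP(b_h/m^h),\qquad \pi_k=\pi+O_\PP(\gamma^k).
\end{equation}

\subsection{A conditional normal approximation}

Given $\cF_k$, the total $T_j(f)$ has mean and variance
\[
e_{j,k}=T_{k-1}(f)+\sum_{|v|=k}g_{j-k}(X_v),\qquad d_{j,k}^2=\sum_{|v|=k}\sigma_{j-k}^2(X_v).
\]

\begin{lem}[Conditional normality of $T_j(f)$]\label{lem:BE}
If $j-k$ exceeds a constant, then on $\{Z_k>0\}$
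\[
d_\infty\big(\cL(T_j(f)\,|\,\cF_k),\ \mathcal N(e_{j,k},d_{j,k}^2)\big)\leq CZ_k^{-1/2}.
\]
\end{lem}

\begin{proof}
Given $\cF_k$, the difference $T_j(f)-e_{j,k}$ is a sum of $Z_k$ independent centered terms. By Lemma \ref{lem:mom}, their variances are at least $b_{j-k}^2/C$ and their third absolute moments are at most $Cb_{j-k}^3$. The Berry--Esseen inequality gives the claim.
\end{proof}

\subsection{Structure of the tree bootstrap}\label{app:boot}

From now on, $\PP$ and $\EE$ also include the bootstrap randomness. Let $\cG_k=\sigma(M_v:|v|\leq k)$ and $\cH_k=\cF_k\vee\cG_k$. The draws up to wave $k$ use only the forest up to wave $k$, so the branching property also holds given $\cH_k$.

Under $\PP^*$ and given $\cG_{|v|}$, a recruit of $v$ has a binomial number of copies with parameters $M_v\xi_v$ and $1/\xi_v$. By induction,
\begin{equation}\label{eq:M}
\EE^*M_v=1,\qquad \Var^*M_v\leq|v|+1 .
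\end{equation}

\begin{lem}[Growth of the bootstrap forest]\label{lem:W}
Let $Z_k^*=\sum_{|v|=k}M_v$. Then $Z_k^*/m^k$ converges almost surely and in $L^2$ to a limit $W^*$. Almost surely, $\EE^*W^*=W$ and $\{W^*>0\}=\cS^*$. In particular, $p^*>0$ on $\cS$.
\end{lem}

\begin{proof}
Since $Z_{k+1}^*=\sum_{|v|=k}M_v\xi_v$, the sequence $Z_k^*/m^k$ is an $(\cH_k)$-martingale. By \eqref{eq:M}, its increments have second moments $m^{-2k-2}\Var(\xi)\,\EE\sum_{|v|=k}M_v^2\leq C(k+2)m^{-k}$. This proves the convergence, and $\EE^*Z_k^*=Z_k$ gives $\EE^*W^*=W$.

For a single seed, $W^*$ has mean one and is thus positive with some probability $\eta>0$, which does not depend on the state. Given $\cH_k$, the descendants of any one copy in wave $k$ are distributed as a bootstrap forest with a single seed. Hence $\PP(W^*>0|\cH_k)\geq\eta$ on $\cS^*$ for all $k$. By L\'evy's zero-one law, $W^*>0$ almost surely on $\cS^*$. Clearly, $W^*=0$ outside $\cS^*$.
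\end{proof}

For a function $\psi$ and $k=0,\dots,h$, let
\[
L_k=\sum_{|v|<k}M_v\psi(X_v)+\sum_{|v|=k}M_vS_v(\psi),\qquad\text{and let }\Delta_k=L_{k+1}-L_k\text{ for }k<h.
\]
Then $L_h=T_h^*(\psi)$, $\EE^*L_0=T_h(\psi)$ and $\Var^*L_0=Q_\circ(\psi)$. For one copy of $v$, the sum of $S_u(\psi)$ over the $\xi_v$ drawn recruits has mean $S_v(\psi)-\psi(X_v)$ and variance $Q_v(\psi)$, and it deviates from its mean by at most $cQ_v(\psi)^{1/2}$. Different copies draw independently. So $(L_k)$ is a $(\cG_k)$-martingale under $\PP^*$, with
\begin{equation}\label{eq:Delta}
\EE^*(\Delta_k^2|\cG_k)=\sum_{|v|=k}M_vQ_v(\psi),\qquad \EE^*(\Delta_k^4|\cG_k)\leq C\Big(\sum_{|v|=k}M_vQ_v(\psi)\Big)^2 .
\end{equation}
Together with \eqref{eq:M}, this proves \eqref{eq:V}. As $Q_v(\psi)$ is at most the sum of $S_u(\psi)^2$ over the recruits of $v$, we also get, for non-random $\psi$,
\begin{equation}\label{eq:EV}
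\EE V_h(\psi)\leq s\sum_{k=0}^hm^k\max_x\EE_xT_{h-k}(\psi)^2 .
\end{equation}
By \eqref{eq:psi}, it follows that $\EE V_h(w)\leq Cm^{2h}$ and $\EE V_h(w-1)=o(m^{2h})$. Hence $A_h^*-n^*=T_h^*(w-1)=o_\PP(m^h)$, and
\begin{equation}\label{eq:nstar}
n^*/m^h\ \text{ and }\ A_h^*/m^h\ \text{ both converge in probability to }\ W^*m/(m-1).
\end{equation}

\section{Proofs of Section \ref{sec:treetheory}}

\subsection{Proof of Theorem \ref{thm:bench}}

(i) Choose $k=k_h\to\infty$ with $c^k=h^{o(1)}$. The first $k$ waves contain $O(c^k)$ participants, and $m^kb_{h-k}^2/b_h^2\to1$. So Lemma \ref{lem:mom} gives, uniformly over all configurations,
\begin{equation}\label{eq:ed}
e_{h,k}/b_h=o(1),\qquad d_{h,k}^2/b_h^2=(\sigma^2+o(1))Z_k/m^k .
\end{equation}
On $\cS$, we have $Z_k/m^k\to W>0$, and the events $\{Z_k>0\}\in\cF_k$ decrease to $\cS$. By Lemma \ref{lem:BE}, $R_h/(\sigma b_h(Z_k/m^k)^{1/2})$ is therefore asymptotically standard normal under $\PP_\cS$. The claim follows from \eqref{eq:root}, \eqref{eq:lln} and $n/m^h\to Wm/(m-1)$.

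(ii) Tightness is part of \eqref{eq:lln}. By Lemma \ref{lem:mom}, $\EE R_h^2\geq\EE\Var(R_h|\cF_0)\geq b_h^2/C$ and $\EE R_h^4\leq Cb_h^4$ for large $h$. The Paley--Zygmund inequality gives $\PP(|R_h|\geq b_h/C)\geq1/C$. Outside $\cS$, we have $R_h/b_h\to0$, so such a bound also holds under $\PP_\cS$. It remains to note that $\sqrt n|\hmu-\mu|\geq|R_h|/(C\sqrt n)$, that $n/m^h$ is tight, and that $b_h/m^{h/2}=\rho^{h/2}$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:sub}}

Positivity of $p^*$ is part of Lemma \ref{lem:W}. We take $\psi=f$ in Appendix \ref{app:boot}, write $Q_v=Q_v(f)$, and first show that
\begin{equation}\label{eq:key}
\frac1{hb_h^2}\sum_{|v|<h}M_vQ_v\to\kappa\sigma^2W^*,\qquad \frac1{hb_h^2}\sum_{|v|<h}Q_v\to\kappa\sigma^2W\qquad\text{in probability.}
\end{equation}
Let $|v|=k$ and $j=h-k-1$. Given $\cH_k$ and $\xi_v$, the subtree totals of the recruits of $v$ are i.i.d.\ with variance $r_j(X_v)$, where $r_j=P\sigma_j^2+P(g_j^2)-(Pg_j)^2$. By Lemma \ref{lem:mom}, $\varepsilon_j=\max_x|r_j(x)/b_j^2-\sigma^2|$ tends to zero. Since $\EE(\xi-1)_+=m-1+p_0$,
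\[
\EE(Q_v|\cH_k)=(m-1+p_0)\,r_j(X_v),\qquad \EE(Q_v^2|\cH_k)\leq Cb_j^4 .
\]
The $Q_v$ in wave $k$ are independent given $\cH_k$. With \eqref{eq:M} and $m^kb_j^2\leq b_h^2$, we obtain
\[
\EE\Big|\sum_{|v|=k}M_vQ_v-(m-1+p_0)\sigma^2b_j^2Z_k^*\Big|\leq Cb_h^2\Big(\sqrt{(k+2)m^{-k}}+\varepsilon_j\Big).
\]
The sum of the right-hand side over $k<h$ is $o(hb_h^2)$. Further, $b_j^2Z_k^*=\theta_k\,(b_h^2/m)\,Z_k^*/m^k$, where $\theta_k=1$ if $\rho<1$ and $\theta_k=(h-k)/(h+1)$ if $\rho=1$. The weights $\theta_k$ lie in $[0,1]$, and their average over $k<h$ is $1$ and $1/2$, respectively. So Lemma \ref{lem:W} gives the first limit in \eqref{eq:key}. The second follows in the same way with $1$ in place of $M_v$.

(i) As $Q_\circ(f)=O_\PP(b_h^2)$, \eqref{eq:V} and \eqref{eq:key} give $V_h(f)/(hb_h^2)\to\kappa\sigma^2W$. The map $V_h^{1/2}$ is a seminorm. So, on $\cS$,
\[
|V_h(\hf)^{1/2}-V_h(f)^{1/2}|\leq|\hmu-\mu|\,V_h(w)^{1/2}=O_\PP(b_h).
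\]
Now use $A_h/n\to1$ and $n/m^h\to Wm/(m-1)$.

(ii) By \eqref{eq:Delta}, the conditional Minkowski inequality and Lemma \ref{lem:W}, we have $\EE\Delta_k^4\leq Cb_j^4\,\EE(Z_k^*)^2\leq Cb_h^4$. Therefore
\begin{equation}\label{eq:lyap}
(hb_h^2)^{-2}\sum_{k<h}\EE^*\Delta_k^4\to0\quad\text{in probability.}
\end{equation}
Moreover, $L_0=O_\PP(b_h)$ and, on $\cS$, $\sqrt{n^*}(\hmu-\mu)=O_\PP(\omega_h)$. So $L_0/(\sqrt h\,b_h)$ and $\sqrt{n^*}(\hmu-\mu)/(\sqrt h\,\omega_h)$ tend to zero in probability on $\cS$. Every subsequence has a further subsequence along which these two limits, \eqref{eq:nstar}, \eqref{eq:key} and \eqref{eq:lyap} hold in $\PP^*$-probability for almost every realization in $\cS$. Fix such a realization.

We apply the martingale central limit theorem \citep[Corollary 3.1]{HH} in the following form. Suppose that an array of square integrable martingale differences has the same filtration in each row and satisfies the Lyapunov condition, and that its summed conditional variances converge in probability to a finite random variable $\zeta$. Then its row sums converge stably to $\sqrt\zeta N$, with an independent standard normal $N$. By \eqref{eq:Delta}, \eqref{eq:key} and \eqref{eq:lyap}, we conclude that under $\PP^*$
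\[
\Big(\frac{T_h^*(f)}{\sqrt h\,b_h},\ W^*\Big)\overset{d}{\longrightarrow}\big(\sigma\sqrt{\kappa W^*}\,N,\ W^*\big),
\]
and the same holds conditional on $\cS^*=\{W^*>0\}$. Since $\hmu^*-\hmu=T_h^*(f)/A_h^*-(\hmu-\mu)$, \eqref{eq:nstar} and Slutsky's lemma give (ii) along the subsequence. Hence (ii) holds in probability.

For the consequences, note that $n^*/n\to W^*/W<\infty$ on $\cS$. By (ii), for both signs,
\[
\PP^*\big(\pm\sqrt n(\hmu^*-\hmu)>h^{1/4}\omega_h\big)\geq p^*/2-o_\PP(1).
\]
In contrast, $\PP_\cS(\sqrt n|\hmu-\mu|>h^{1/4}\omega_h)\to0$ by Theorem \ref{thm:bench}. This gives the bound on $\delta_h$. On $\{p^*>\alpha\}$, it also shows that, outside an event of vanishing probability, $I_h^*$ contains the interval $\hmu\pm h^{1/4}\omega_h/\sqrt n$ and this interval contains $\mu$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:super}}

Fix a state $x_0$ and a large $k$ such that all entries of $P^k$ are positive. The constants below do not depend on $k$, and $h$ is large depending on $k$. The event
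\[
\cE=\{\xi_v=c\text{ for all }|v|<k,\ X_v=x_0\text{ for all }|v|=k\}
\]
has positive probability. On $\cE$, we have $Z_k^*=Z_k=Z:=sc^k$, so that $\sum_{|v|=k}(M_v-1)=0$. With $j=h-k$, we can therefore write
\[
T_h^*(\psi)-T_h(\psi)=\sum_{|v|<k}(M_v-1)\psi(X_v)+\sum_{|v|=k}(M_v-1)\big(S_v(\psi)-\EE_{x_0}T_j(\psi)\big)+(L_h-L_k).
\]
Let $\beta_j=b_j$ if $\psi=f$, and $\beta_j=m^j$ if $\psi=w$. The first term is bounded by $CZ$. Given $\cE$, the second term has second moment at most $CZk\beta_j^2$, by \eqref{eq:M} and the branching property. As in \eqref{eq:EV}, the third term has second moment at most $CZ\sum_{i\leq j}m^i\beta_{j-i}^2\leq CZ\beta_j^2$, where we use $\rho>1$ for $\psi=f$. Further, $\EE(R_h^2|\cE)\leq CZ^2b_j^2$. Also, $A_h\geq\sum_{|v|=k}S_v(w)$, and given $\cE$ this sum has mean at least $Zm^j/C$ and variance at most $CZm^{2j}$.

By Chebyshev's inequality, with probability at least $1-C/k$ given $\cE$,
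\[
|T_h^*(f)-R_h|\leq k\sqrt Z\,b_j,\quad |A_h^*-A_h|\leq k\sqrt Z\,m^j,\quad |R_h|\leq kZb_j,\quad A_h\geq Zm^j/C .
\]
For large $k$, these bounds imply $A_h^*\geq A_h/2$. Since $n\leq CA_h$, they yield
\[
\sqrt n\,|\hmu^*-\hmu|=\frac{\sqrt n}{A_h^*}\Big|T_h^*(f)-R_h-\frac{R_h}{A_h}(A_h^*-A_h)\Big|\leq Ck^2\frac{b_j}{m^{j/2}}=Ck^2\rho^{-k/2}\rho^{h/2}.
\]
Choose $k$ so large that $Ck^2\rho^{-k/2}\leq\varepsilon$, $C/k\leq\varepsilon/4$ and $\PP(\cS|\cE)\geq3/4$. By Markov's inequality, the bootstrap probability in the theorem exceeds $\varepsilon$ with probability at most $1/4$ given $\cE$. Hence the lower limit is at least $\PP(\cE)/2$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:imposs}}

Condition on the event that all recruits of the seed are in state $z$. It has positive probability under $\PP_x$ and under $\PP_{x'}$, and in both cases it leads to the same law on $\cO_\infty$. Under this law, an estimator that is consistent for both seeds approaches both target distributions in probability. Hence the Kolmogorov distance between the two targets tends to zero.

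On an $m$-tree, $n$ is not random, and $n(\hmu-\mu)/b_h-R_h/b_h\to0$ in probability by \eqref{eq:lln}. By assumption, $\varphi_h(x)\neq\varphi_h(x')$ for at least one parity of $h$. By tightness, there is a subsequence of this parity along which $R_h/b_h$ converges in law under $\PP_x$ and under $\PP_{x'}$, and the two limits must agree. The fourth moments are bounded by Lemma \ref{lem:mom}, so the limits have means $\varphi_h(x)$ and $\varphi_h(x')$. This is a contradiction. \hfill$\square$

\section{Proofs of Section \ref{sec:alttheory}}

\subsection{Proof of Theorem \ref{thm:main}}

In parts a) to c), we work under $\PP_\pi$, and stochastic orders refer to $\PP_\pi(\cdot|\cS)$. We use that a non-negative variable is $o_\PP(1)$ or $O_\PP(1)$ in this sense whenever one of its conditional expectations under $\PP_\pi$ is. Assumption \ref{ass:tuning} gives $c^K=\ell^{o(1)}$ and $h^{-1/2}\leq1/\ell$. Let
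\[
G_j(t)=\PP_\pi(T_j(f)\leq t\,|\,\cO_K),\qquad Y^+=\sum_{i=1}^sS_{U_i}(f).
\]

\emph{a) The matches reproduce $G_{h-\ell}$.} We claim that
\begin{equation}\label{eq:a}
d_\infty(\cL^+(Y^+),G_{h-\ell})=o_\PP(1).
\end{equation}
Fix a seed $i$ and condition on $\cF_\ell$, which determines $\Pi_i$. Let $a_x$ be the probability that a seed in state $x$ produces this pattern, and let $a=\sum_x\pi(x)a_x$. Then $a_x\leq Ca$. The pattern has at most $c^{K+1}$ vertices, and at least one assignment of states to them has positive probability. Hence $a\geq\exp(-Cc^K)=e^{-o(\ell)}$, and $Z_\ell a\to\infty$ on $\cS$.

The number $N_x$ of matches in state $x$ is binomial with parameters $Z_\ell\pi_\ell(x)$ and $a_x$. Therefore
\[
\EE_\pi\Big(\Big|\frac{N_x}{Z_\ell a}-\frac{\pi_\ell(x)a_x}{a}\Big|\ \Big|\ \cF_\ell\Big)\leq C(Z_\ell a)^{-1/2}.
\]
With \eqref{eq:lln}, this gives
\begin{equation}\label{eq:matches}
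\frac{|\cM_i|}{Z_\ell a}=1+o_\PP(1),\qquad \frac{N_x}{|\cM_i|}=\frac{\pi(x)a_x}{a}+o_\PP(1).
\end{equation}
Now condition also on all patterns in wave $\ell$. The totals $S_v(f)$, $v\in\cM_i$, are then independent. Those with $X_v=x$ have the distribution function $F_x$ of $T_{h-\ell}(f)$ under $\PP_x$, conditional on the seed having the given pattern. By the Dvoretzky--Kiefer--Wolfowitz inequality, applied to each state, the expected Kolmogorov distance between their empirical distribution function and $\sum_xN_xF_x/|\cM_i|$ is at most $C|\cM_i|^{-1/2}$. By \eqref{eq:matches}, $\cL^+(S_{U_i}(f))$ is thus within $o_\PP(1)$ of $\sum_x\pi(x)a_xF_x/a$.

By Bayes' formula, this mixture is the law, given $\cO_K$, of the contribution of the $i$th tree to $T_{h-\ell}(f)$. Under $\PP_\pi$, the $s$ trees are independent given $\cO_K$. As $d_\infty$ is subadditive under convolution, \eqref{eq:a} follows.

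\medskip
\emph{b) Centering and scale.} We have $S_v(\hf)-S_v(f)=-(\hmu-\mu)S_v(w)$. For $k\in\{\ell,2\ell\}$, \eqref{eq:b}, \eqref{eq:psi} and \eqref{eq:lln} give
\begin{equation}\label{eq:center}
\frac1{Z_k}\sum_{|v|=k}\big(S_v(\hf)-S_v(f)\big)^2=O_\PP(b_h^2m^{-2k})=O_\PP(\gamma^\ell b_{h-k}^2).
\end{equation}
Given $\cF_k$, the average of $S_v(f)^2/b_{h-k}^2$ over wave $k$ has mean $\pi_k(g_{h-k}^2+\sigma_{h-k}^2)/b_{h-k}^2$ and variance at most $C/Z_k$. Since $k$ is even, Lemma \ref{lem:mom}, \eqref{eq:lln} and \eqref{eq:center} show that
\begin{equation}\label{eq:B}
B_k/b_{h-k}^2=\pi(\bar g_h^2+\bar\sigma_h^2)+O_\PP(1/\ell),\qquad k\in\{\ell,2\ell\}.
\end{equation}
The leading term is bounded away from zero. Put $\tau=b_{h-K}/b_{h-\ell-K}$ and $\eta=\ell^{-1/2}$. The ratio $b_{h-\ell}/b_{h-2\ell}$ equals $\tau$ if $\rho\neq1$ and $\tau(1+O(\ell/h))$ if $\rho=1$. Hence
\begin{equation}\label{eq:tau}
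\widehat\tau/\tau=1+O_\PP(1/\ell)=1+o_\PP(\eta).
\end{equation}
If the average in \eqref{eq:center} for $k=\ell$ is taken over $\cM_i$ only, it grows at most by the factor $Z_\ell/|\cM_i|=O_\PP(e^{o(\ell)})$. Also, $\tau b_{h-\ell}\leq Cm^Kb_{h-K}$ by \eqref{eq:b}. Both factors are absorbed by enlarging $\gamma$, so that $\EE^+(R_h^+-\widehat\tau Y^+)^2=O_\PP(\gamma^\ell b_{h-K}^2)$. Thus
\begin{equation}\label{eq:rest}
\PP^+\big(|R_h^+-\widehat\tau Y^+|>\eta b_{h-K}\big)=o_\PP(1).
\end{equation}

\medskip
\emph{c) From $h-\ell$ waves to $h$ waves.} Let $\theta$ and $r$ be real numbers with $|\theta/\tau-1|\leq\eta$ and $|r|\leq\eta b_{h-K}$. Condition on $\cF_K$, suppose that $Z_K>0$, and compare
\[
T_h(f)/b_{h-K}\qquad\text{and}\qquad(\theta T_{h-\ell}(f)+r)/b_{h-K}.
\]
By Lemma \ref{lem:BE}, both conditional laws are within $CZ_K^{-1/2}$ of normal laws. As $\ell$ is even, Lemma \ref{lem:mom} shows that in both cases the mean and the variance are
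\[
\sum_{|v|=K}\bar g_{h-K}(X_v)+O(c^K\eta)\qquad\text{and}\qquad(1+O(\eta))\sum_{|v|=K}\bar\sigma_{h-K}^2(X_v).
\]
The last sum is at least $1/C$. So the two normal laws are at distance $O(c^K\eta)$, uniformly in the configuration, $\theta$ and $r$. Since $Z_K$ is $\cO_K$-measurable, taking expectations given $\cO_K$ yields
\begin{equation}\label{eq:c}
\sup_{\theta,r,t}\big|G_{h-\ell}((t-r)/\theta)-G_h(t)\big|\leq CZ_K^{-1/2}+Cc^K\eta=o_\PP(1).
\end{equation}
In the same way, $G_h$ is within $CZ_K^{-1/2}$ of a mixture of non-degenerate normal laws. So its largest jump is $o_\PP(1)$.

By \eqref{eq:a} and \eqref{eq:rest}, $\PP^+(R_h^+\leq t)$ lies between the two values $G_{h-\ell}((t\pm\eta b_{h-K})/\widehat\tau)$, up to an error that is $o_\PP(1)$ uniformly in $t$. The supremum in \eqref{eq:c} and \eqref{eq:tau} allow us to insert the random value $\theta=\widehat\tau$. We conclude that
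\begin{equation}\label{eq:stat}
d_\infty(\cL^+(R_h^+),G_h)=o_\PP(1).
\end{equation}

\medskip
\emph{d) Arbitrary seeds.} As $\pi$ is positive, $\PP_\cS\ll\PP_\pi$ for every law of the seeds. Let $\QQ$ be as in the theorem. Then $\QQ\ll\PP_\pi(\cdot|\cS)$, so all limits above also hold in $\QQ$-probability. Let $\Lambda$ be the density of $\QQ$ with respect to $\PP_\pi$ on $\cO_\infty$, and let $\Lambda_K=\EE_\pi(\Lambda|\cO_K)$, which is positive $\QQ$-almost surely. The root $R_h$ is $\cO_h$-measurable, because $\mu$ is a constant. Hence
\[
\QQ(R_h\leq t\,|\,\cO_K)-G_h(t)=\Lambda_K^{-1}\,\EE_\pi\big((\Lambda-\Lambda_K)1_{\{R_h\leq t\}}\,\big|\,\cO_K\big).
\]
It follows that
\[
\EE_\QQ\, d_\infty\big(\cL_\QQ(R_h|\cO_K),G_h\big)\leq\EE_\pi|\Lambda-\Lambda_K|\to0
\]
by martingale convergence, as $K\to\infty$. With \eqref{eq:stat}, this proves (i).

\medskip
\emph{e) Coverage.} Let $H$ and $H^+$ be the distribution functions of $\cL_\QQ(R_h|\cO_K)$ and $\cL^+(R_h^+)$. By c) and d), the largest jump $J$ of $H$ tends to zero in probability. Given $\cO_K$, the law of $H(R_h)$ is within $J$ of the uniform law in $d_\infty$. The event $\mu\in I_h^+$ means that $q^+(\alpha/2)\leq R_h\leq q^+(1-\alpha/2)$. If $d_\infty(H^+,H)\leq\varepsilon$ and $J\leq\varepsilon$, this event is implied by $H(R_h)\in(\alpha/2+\varepsilon,1-\alpha/2-\varepsilon)$, and it implies $H(R_h)\in[\alpha/2-\varepsilon,1-\alpha/2+2\varepsilon]$. For each $\varepsilon>0$, the conditional probability that one of the two bounds fails tends to zero in $L^1(\QQ)$. This proves (ii).

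\medskip
\emph{f) Length.} Let $\rho\leq1$. Lemma \ref{lem:BE} and \eqref{eq:ed} with $k=K$ give $\sup_t|G_h(t\sigma b_h\sqrt W)-\Phi(t)|\to0$ on $\cS$. By \eqref{eq:stat}, $q^+(\beta)/(\sigma b_h\sqrt W)\to\Phi^{-1}(\beta)$ for each $\beta\in(0,1)$. By \eqref{eq:B} and $m^\ell b_{h-\ell}^2/b_h^2\to1$, also $Z_\ell B_\ell/b_h^2\to\sigma^2W$. Since $A_h/n\to1$ and $\sigma^2b_h^2W/(n\omega_h^2)\to1$, both claims for $\rho\leq1$ follow.

Let $\rho>1$. For fixed $k$, Lemma \ref{lem:mom} gives $\EE_\pi(T_j(f)-e_{j,k})^2/b_j^2\leq C\rho^{-k}$, and $e_{j,k}/b_j$ converges in $L^2$ as $j\to\infty$ along each parity. Hence $T_j(f)/b_j$ is a Cauchy sequence in $L^2(\PP_\pi)$ along each parity. Let $K'\in\{K-1,K\}$ have the parity of $h$. Then
\[
\EE_\pi\big(R_h/b_h-T_{K'}(f)/b_{K'}\big)^2\to0,
\]
and $T_{K'}(f)$ is $\cO_K$-measurable. So, for each $\varepsilon>0$, the law $G_h$ gives mass $1-o_\PP(1)$ to an interval of length $\varepsilon b_h$. By \eqref{eq:stat}, so does $\cL^+(R_h^+)$. Thus $|I_h^+|=o_\PP(b_h/m^h)=o_\PP(\lambda^h)$, which completes the proof of (iii). \hfill$\square$

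\end{document}
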